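\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\be}{{\bf e}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}

\title{On lifted Hamming codes, one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rif\`a and Zinoviev proved that the $q$-ary Hamming code of redundancy $m$,
lifted to $\F_{q^r}$, is $(r,q)$-completely transitive and completely regular
with covering radius $\min\{r,m\}$, and they found its intersection array. We
give a short proof of this theorem. One count, made while a single coordinate
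varies, yields the regularity, the covering radius and the whole array. We
also observe that the converse, as they stated it, is false, and we prove the
correct form: a nonzero linear code of minimum distance at least $3$ has a
completely regular proper lifting if and only if it has redundancy $2$ or is
equivalent to the lifting of a Hamming code over a subfield.
\end{abstract}

\section{Introduction and Background}

Throughout, $q$ is a prime power and $K=\F_{q^r}$. The letter $C$ stands for a
linear $[n,n-m,d]_q$ code with $n>m$ and $d\geq 3$, and $H$ for an $m\times n$
parity check matrix of $C$. The columns $\bh_1,\ldots,\bh_n$ of $H$ are
therefore nonzero and pairwise non-proportional, and $m\geq2$. If every vector
of $\F_q^m$ is a multiple of a column, then $C$ is a {\em Hamming code} and
$n=(q^m-1)/(q-1)$. The {\em lifting} of $C$ to $K$ is
\[
C_r=\{\bv\in K^n:\ H\bv^T=0\}.
\]
We write $C_{(m,r)}$ for $C_r$ when $C$ is a Hamming code.

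Two vectors are {\em neighbors} if they differ in exactly one position. The
Hamming distance from $\bv$ to the nearest word of a code $D\subseteq K^n$ is
written $d(\bv,D)$, and its largest value is the {\em covering radius} $\rho$.
Two linear codes are {\em equivalent} if a monomial matrix maps one onto the
other.

\begin{definition}[\cite{Neum}]
A code $D$ is completely regular, with intersection array
$(b_0,\ldots,b_{\rho-1};c_1,\ldots,c_\rho)$, if each vector at distance $i$
from $D$ has exactly $b_i$ neighbors at distance $i+1$ from $D$ and exactly
$c_i$ neighbors at distance $i-1$ from $D$.
\end{definition}

\begin{definition}[\cite{RZ}]
Consider the monomial maps of $K^n$, together with the field automorphisms and
the $\F_q$-linear bijections of $K$, applied to all coordinates at once. Those
which preserve $C_r$ generate a group $Aut_{(r,q)}(C_r)$. The code $C_r$ is
$(r,q)$-completely transitive if its cosets form $\rho+1$ orbits under this
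group.
\end{definition}

The group preserves the distance to $C_r$. So the condition means that any two
cosets at the same distance from $C_r$ lie in one orbit.

The main result of Rif\`a and Zinoviev \cite[Theorems 2.9 and 2.12]{RZ} is
Theorem~\ref{main} below. Their proof has four stages. They diagonalize the
syndrome to show that its rank is the distance to the code. They deduce
complete regularity from the group action. They count the cosets of each weight
by Landsberg's formula \cite{Lan} for the number of matrices of a given rank.
Finally, they get $b_i$ from a variant of that formula and $c_i$ by double
counting. Their later generalization \cite{RZ2} follows the same plan. One can
instead recognize the coset graph as a bilinear forms graph and quote its
parameters \cite{Dels}, \cite[Sec.~9.5]{BCN}, but the counting is then left to
the quoted theorem.

We keep from \cite{RZ} the idea of looking at the rank of the syndrome, and
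replace the four stages by one count, Lemma~\ref{count}. It uses no normal
form, no group and no enumeration of matrices or cosets. The group enters only
for the assertion about transitivity, where the short argument is that of
\cite{RZ}. The devices in the count are familiar. Adjoining one vector to a
subspace is the usual step in counting matrices by rank, and counting neighbors
clique by clique is standard for geometric distance-regular graphs (see
\cite{BHK}).

It is also asserted in \cite[Theorem 2.13]{RZ}, and again in the survey
\cite{Survey}, that $C_r$ can be completely regular only when $C$ is a Hamming
code. Here is a counterexample. Let $C$ be the $[7,4,3]_4$ code obtained by
lifting the binary Hamming code to $\F_4$. It is not a Hamming code, since that
would require length $21$. But each $C_r$ is also a lifting of the binary
Hamming code, and so is completely regular. After the proof of the main
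theorem, we determine all the exceptions in Theorem~\ref{converse}. None of our
proofs depends on a cited result.

\section{Lifting Hamming codes}

Let $V$ be the space of row vectors of length $m$ over $\F_q$. We regard the
syndrome of $\bv\in K^n$ as the $\F_q$-linear map
\[
S_{\bv}:V\longrightarrow K,\qquad
S_{\bv}(\bx)=\bx H\bv^T=\sum_{j=1}^n(\bx\bh_j)\,v_j .
\]
By the {\em rank} of $\bv$ we mean the rank of $S_{\bv}$ over $\F_q$. The
codewords are the vectors of rank $0$. For a Hamming code, the subspaces
$V_j=\{\bx\in V:\bx\bh_j=0\}$ are all the hyperplanes of $V$, each occurring
once. Put
\begin{equation}\label{array}
b_i=\frac{q^m-q^i}{q-1}\,(q^r-q^i),\qquad
c_i=\frac{q^i-1}{q-1}\,q^{i-1}.
\end{equation}

\begin{lemma}\label{count}
Let $C$ be a Hamming code. A vector $\bv\in K^n$ of rank $i$ has $c_i$
neighbors of rank $i-1$ and $b_i$ neighbors of rank $i+1$. Its other neighbors
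have rank $i$.
\end{lemma}

\begin{proof}
Fix a position $j$, choose $\bx$ with $\bx\bh_j=1$, and let
$t=\dim S_{\bv}(V_j)$. Adding $a\in K$ to $v_j$ leaves $S_{\bv}$ unchanged on
$V_j$ and adds $a$ to its value at $\bx$. The new image is thus spanned by
$S_{\bv}(V_j)$ and $S_{\bv}(\bx)+a$. Hence $q^t$ values of $a$ give rank $t$,
and the other $q^r-q^t$ give rank $t+1$.

The kernel of $S_{\bv}$ has codimension $i$, so it lies in $(q^i-1)/(q-1)$ of
the hyperplanes $V_j$. Each of these has $t=i-1$ and gives $q^{i-1}$ neighbors
of rank $i-1$. Each of the remaining $(q^m-q^i)/(q-1)$ hyperplanes has $t=i$
and gives $q^r-q^i$ neighbors of rank $i+1$. All other choices of $j$ and $a$
give rank $i$.
\end{proof}

\begin{theorem}[Rif\`a and Zinoviev]\label{main}
For all $m\geq2$ and $r\geq1$, the code $C_{(m,r)}$ is completely regular, with
covering radius $\min\{r,m\}$ and intersection array (\ref{array}). Moreover,
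it is $(r,q)$-completely transitive.
\end{theorem}

\begin{proof}
By Lemma~\ref{count}, a step to a neighbor lowers the rank by at most one, and
some step does lower it if the rank is $i\geq1$, because $c_i>0$. So the rank
is the distance to the code, and the lemma says that the code is completely
regular with array (\ref{array}). The covering radius is the first $i$ with
$b_i=0$, which is $\min\{r,m\}$.

For the transitivity, let $\bv$ and $\bw$ have the same rank. Linear maps of
equal rank differ by changes of bases, so $S_{\bw}(\bx)=A(S_{\bv}(\bx B))$ for
an $\F_q$-linear bijection $A$ of $K$ and an invertible matrix $B$ over $\F_q$.
As $B$ permutes the columns of $H$ up to scalars, $BH=HM^T$ with $M$ monomial.
For every $\bu\in K^n$ we have
\[
S_{\bu M}(\bx)=S_{\bu}(\bx B),\qquad S_{A(\bu)}(\bx)=A(S_{\bu}(\bx)).
\]
Thus $M$ and $A$ preserve the code, and $A(\bv M)$ has the same syndrome as
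$\bw$. The cosets of $\bv$ and $\bw$ therefore lie in one orbit.
\end{proof}

Since (\ref{array}) is symmetric in $r$ and $m$, we also recover the fact that,
for $r,m\geq2$, the codes $C_{(m,r)}$ and $C_{(r,m)}$ share their array,
although their lengths differ when $r\neq m$.

\medskip

The main theorem is now proved, and we turn to the converse. From here on $C$
need not be a Hamming code. Let $P\subseteq\F_q^m$ be the set of all
$\F_q$-multiples of the columns of $H$, including zero.

\begin{lemma}\label{closure}
Suppose that $r\geq2$ and that $C_r$ is completely regular.
\begin{itemize}
\item[(i)] The $\F_q$-span of two distinct columns of $H$ always contains the
same number $k$ of columns.
\item[(ii)] Let $f$ be a linear form on $\F_q^m$ whose kernel is spanned by
vectors of $P$. If $\by,\bz\in P$ and $f(\by)=f(\bz)\neq0$, then
$\by-\bz\in P$.
\end{itemize}
\end{lemma}

\begin{proof}
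Let $N_t(\bv)$ be the number of ways to write
\[
H\bv^T=a_1\bh_{j_1}+\cdots+a_t\bh_{j_t},
\]
with $J=(j_1,\ldots,j_t)\in\{1,\ldots,n\}^t$ and $(a_1,\ldots,a_t)\in K^t$.
Then $N_0$ is the indicator function of $C_r$, and
$N_{t+1}(\bv)=nN_t(\bv)+\sum_{\bw}N_t(\bw)$, where $\bw$ runs over the
neighbors of $\bv$. By complete regularity and induction, $N_t(\bv)$ depends
only on $t$ and $d(\bv,C_r)$.

Let $W_J$ be the $\F_q$-span of the columns indexed by $J$. The tuple $J$
contributes $|K|^{t-\dim W_J}$ to $N_t(\bv)$ if $H\bv^T$ lies in the $K$-span
of $W_J$, and nothing otherwise. Fix $\theta\in K\setminus\F_q$. Extending
$1,\theta$ to a basis of $K$ over $\F_q$ shows that, for $\by,\bz\in\F_q^m$,
\begin{equation}\label{span}
\by+\theta\bz\ \mbox{ lies in the $K$-span of }W_J
\quad\Longleftrightarrow\quad \by,\bz\in W_J .
\end{equation}

(i) Let $\by,\bz\in P$ be independent, let their span contain $k$ columns, and
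choose $\bv$ with $H\bv^T=\by+\theta\bz$. By (\ref{span}), $d(\bv,C_r)=2$ and
$N_2(\bv)=k(k-1)$. So $k$ does not depend on $\by,\bz$.

(ii) Suppose that $\by-\bz\notin P$. Then $\by,\bz$ are independent. Take $\bv$
as in (i), and $\bu$ with $H\bu^T=\by-\bz$. Both are at distance $2$ from
$C_r$, so $N_{m-1}(\bu)=N_{m-1}(\bv)$. By (\ref{span}), each $J$ which
contributes to $N_{m-1}(\bv)$ contributes the same amount to $N_{m-1}(\bu)$.
But some $J$ has $W_J=\ker f$, and this $J$ contributes to $N_{m-1}(\bu)$ only,
a contradiction.
\end{proof}

In the matroid of the columns, (ii) says that every line meets every
hyperplane. This is the classical criterion for modularity, and modular
matroids are known to be built from projective geometries (see
\cite[Sec.~6.9]{Oxl}). The next proof recovers the subfield directly, by the
usual method of coordinatizing a projective space.

\begin{theorem}\label{converse}
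Let $C$ be an $[n,n-m,d]_q$ code with $n>m$ and $d\geq3$, and let $r\geq2$.
Then $C_r$ is completely regular if and only if $m=2$ or $C$ is equivalent to
the lifting to $\F_q$ of a Hamming code over a subfield $F\subseteq\F_q$
(possibly $F=\F_q$).
\end{theorem}

\begin{proof}
If $C$ comes in this way from a Hamming code over $F$, then so does $C_r$, and
Theorem~\ref{main} applies. If $m=2$, then $C_r$ is a Latin square code, known
to be completely regular \cite[Sec.~3]{BRZ}. To check this, note that the
$n\leq q+1\leq|K|$ lines $K\bh_j$ do not cover $K^2$, so $\rho=2$. Changing
position $j$ moves a syndrome $\bs$ along $\bs+K\bh_j$. If $\bs\notin K\bh_j$,
this line misses $K\bh_j$ and meets the other lines $K\bh_l$ in $n-1$ distinct
nonzero points. This gives the array
\[
\bigl(n(|K|-1),\ (n-1)(|K|-n+1);\ 1,\ n(n-1)\bigr).
\]

Conversely, let $C_r$ be completely regular and $m\geq3$. We use parts (i) and
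(ii) of Lemma~\ref{closure}. After row operations on $H$, the set $P$ contains
the unit vectors $\be_1,\ldots,\be_m$, so (ii) applies to every coordinate
form. Taking $\bz=y_i\be_i$ shows that
\begin{equation}\label{erase}
\mbox{$P$ is closed under replacing a coordinate by zero.}
\end{equation}
As $n>m$, some vector of $P$ has weight at least $2$, and by (\ref{erase}) some
vector of $P$ has weight exactly $2$. Hence $k\geq3$. By (i), for each $i>1$
the set $P$ contains a vector $\be_1-\lambda_i\be_i$ with $\lambda_i\neq0$.
Rescale the rows of $H$ so that all $\lambda_i=1$. Then (ii), for the first
coordinate, gives $\be_i-\be_j\in P$ for all $i,j$.

For $i\neq j$, put
\[
F_{ij}=\{a\in\F_q:\ \be_i-a\be_j\in P\}.
\]
This set has $k-1$ elements, among them $0$ and $1$. Let $i,j,l$ be distinct,
$0\neq a\in F_{ij}$ and $b\in F_{jl}$. By (ii) for the $j$th coordinate,
\[
(\be_i-a\be_j)+a(\be_j-b\be_l)=\be_i-ab\,\be_l\in P .
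\]
Thus $F_{ij}F_{jl}\subseteq F_{il}$. The three sets contain $1$ and have equal
size, so they coincide. Since $m\geq3$, it follows that all the $F_{ij}$ are
one set $F$, closed under multiplication.

The kernel of the form $y_1+y_2$ is spanned by
$\be_1-\be_2,\be_3,\ldots,\be_m$. So, for $a,b\in F$, (ii) gives
$(\be_1-a\be_3)-(\be_2-b\be_3)\in P$, and (\ref{erase}) then gives $a-b\in F$.
Hence $F$ is a subring, and therefore a subfield, of $\F_q$.

If $\by\in P$ and $y_i=1$, then (\ref{erase}) gives $-y_j\in F$ for all
$j\neq i$. So we may rescale the columns of $H$ to have entries in $F$. Linear
dependence of the columns is the same over $F$ as over $\F_q$. The $F$-span of
two columns thus contains $k=|F|+1$ columns, one in each of its
one-dimensional subspaces. Therefore the $F$-multiples of the columns form a
subspace of $F^m$. It is all of $F^m$, because $H$ has rank $m$. So $H$ is a
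parity check matrix of a Hamming code over $F$.
\end{proof}

\begin{remark}
By Theorem~\ref{converse}, the converse stated in \cite{RZ} is true for $q=2$,
and for prime $q$ when $m\geq3$. It fails for every $q>2$, as the repetition
code $[3,1,3]_q$ shows.
\end{remark}

\begin{remark}
For a Hamming code, $\bv\mapsto S_{\bv}$ matches the cosets of $C_{(m,r)}$ with
the $\F_q$-linear maps $V\to K$, and the vectors of weight one with the maps of
rank one. This identifies the coset graph with the bilinear forms graph without
any characterization by parameters. So Lemma~\ref{count} also reproves the
known fact that this graph is distance-regular with array (\ref{array}).
\end{remark}

\end{document}
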